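\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\var}{var}

\begin{document}

\title{Estimation of the Approximation Error of the\\ Kronecker Covariance Model in Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We estimate how well the Kronecker product model approximates a covariance matrix. The target is the Kronecker $R^2$, which is one minus the squared relative Frobenius distance from the covariance matrix to the nearest product of $v$ factors. Under an eighth moment condition, our estimator converges at the optimal rate $T^{-1/2}$ whenever $R^2$ is bounded away from zero. The constant depends on neither the dimension $n$ nor the number and sizes of the factors, so the result holds even where the covariance matrix itself cannot be estimated. If the best approximation is well separated, which is automatic when $R^2$ stays above $4/5$, the estimator has the same efficient expansion as in fixed dimension. This gives confidence intervals and tests between factorizations with no condition linking $n$ and $T$. The proofs rest on a new moment inequality for Gaussian chaos whose constants do not depend on the order.
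\end{abstract}

\textit{Some key words:} Covariance matrix; Kronecker product; Misspecification; Injective norm; Gaussian chaos; Model selection

\section{Introduction}

Portfolio choice, generalized least squares and multivariate testing all call for a covariance matrix $\Sigma$, whose dimension $n$ is often large relative to the sample size $T$. One way to cope is to write $n=n_1\times\cdots\times n_v$ and impose the Kronecker product model
\begin{equation}\label{model}
\Sigma=\Sigma_1\otimes\cdots\otimes\Sigma_v ,
\end{equation}
where $\Sigma_j$ is $n_j\times n_j$. Much is known about estimation when (\ref{model}) is true. Following Hafner, Linton and Tang (2020), Linton and Tang (2019) let $v\to\infty$ with the $n_j$ fixed, and obtained consistency in relative Frobenius norm when $\log^3n/T\to0$. Franks et al.\ (2021) and He and Cheng (2026) gave finite sample bounds for Gaussian maximum likelihood.

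In applications, (\ref{model}) is rarely believed to hold exactly. The case for using it is that it approximates well, a claim that Linton and Tang supported by simulation. The user therefore needs to know how good the approximation is for the data at hand, and which factorization to choose. Both questions concern the number
\begin{equation}\label{R2}
R^2:=1-\min_{K\in\cK}\frac{\|\Sigma-K\|^2}{\|\Sigma\|^2},\qquad
\cK:=\{\Sigma_1\otimes\cdots\otimes\Sigma_v:\ \Sigma_j\succeq0\},
\end{equation}
where $\|\cdot\|$ is the Frobenius norm. We call it the \textit{Kronecker $R^2$}. No estimator of the form (\ref{model}) can have a squared relative error below $1-R^2$.

Tests of the exact hypothesis $R^2=1$ with two factors include Aston, Pigoli and Tavakoli (2017) and, in large dimensions, Sung and Hoff (2025) and Masak, Mayrhofer and Radoji\v{c}i\'c (2026). A rejection does not say how large the error is. The work closest to ours is Bagchi and Dette (2020) and Dette, Dierickx and Kutta (2022), who estimated distances from separability, the latter with confidence intervals. They treat two factors and a fixed covariance operator, so that the sample covariance is consistent. The general theory of covariance functionals (Koltchinskii, 2022) reaches the parametric rate for smooth functionals when the effective rank is of smaller order than $T$. Neither condition is available here. The functional (\ref{R2}) is not smooth, and the effective rank may be as large as $n$.

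In this article we show that no restriction on the dimension is needed. We construct an estimator $\hat R^2$ such that
\[
\hat R^2-R^2=O_p(T^{-1/2})
\]
uniformly over $n$, $v$, the factor sizes, and all $\Sigma$ whose $R^2$ is bounded away from zero. There is no logarithmic factor, and we assume nothing about sparsity, eigenvalues, cross-sectional dependence or uniqueness of the minimizer in (\ref{R2}). The rate cannot be improved even for $n=4$. When the minimizer is well separated, $\hat R^2$ has the efficient influence function of the fixed-dimensional problem. For three or more factors we know of no earlier estimator of $R^2$ that is even consistent in this generality.

The argument has two new ingredients. The first is a moment inequality. The quantity $R^2$ is the squared injective norm of a unit tensor, and we show that the normalized $p$th moment of the associated Gaussian chaos approximates that norm at rate $\log^2p/p$, whatever the order and dimensions. Approximating a maximum by moments is an old idea; see Barvinok (2002) and Dartois and McKenna (2026). The two-sided chaos bounds of Lata{\l}a (2006) are free of the dimensions, but their constants depend on the order. The second ingredient is a variance reduction step. Unbiased estimation of polynomial approximations is a standard tool (Lepski, Nemirovski and Spokoiny, 1999; Kong and Valiant, 2017). Our step lets the degree grow faster than $\sqrt T$, which makes the approximation error negligible.

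A related problem in quantum information is to measure the distance to product states. Harrow and Montanaro (2013) gave a test whose performance does not depend on the number of factors. Bao, Helsen and Nguyen (2026) showed that the distance itself can be approximated from a number of copies that does not grow with the number of factors. Those results concern copies of a quantum state and complex factors, and we do not use them.\footnote{The field matters. Let $z=(1,i)^\intercal/\sqrt2$, $\psi=\sqrt2\,\mathrm{Re}(z^{\otimes v})$ and $\Sigma=\psi\psi^\intercal$. Then $R^2\le2^{2-v}$, while the complex factors $zz^*$ explain one quarter of $\|\Sigma\|^2$.}

Our results have two limitations. They describe what is statistically possible: the estimator is explicit, but its computing time is exponential in a power of $T$, and its tuning is chosen for the proofs. Also, along sequences with $R^2\to0$ we prove only a slower rate.

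Section \ref{sec model} expresses $R^2$ as a tensor norm, and Section \ref{sec est} gives the moment inequality and the estimator. Section \ref{sec rate} contains the rate and the matching lower bound. Section \ref{sec test} treats inference and model choice, and Section \ref{sec concl} concludes. Proofs are in Appendix \ref{app A}, and two geometric lemmas are in Appendix \ref{app B}.

\subsection{Notation}

Let $H_1,\ldots,H_v$ be real Euclidean spaces and $H:=H_1\otimes\cdots\otimes H_v$. The Euclidean norm of any vector, matrix, tensor or operator is $\|\cdot\|$, and the operator norm is $\|\cdot\|_{\op}$. Put
\[
\cU:=\{u_1\otimes\cdots\otimes u_v:\ \|u_j\|=1\},\qquad \|A\|_\otimes:=\max_{u\in\cU}\ip{A}{u}\quad(A\in H).
\]
The latter is the \textit{injective norm}. We write $A(x_1,\ldots,x_j)$ for the contraction of the first $j$ modes of $A$ with the given vectors, and use a dot to mark a mode that is left open. For $X\in H$, $X\boxtimes X$ is the operator $U\mapsto\ip{X}{U}X$. An operator on $H$ is also a tensor with $2v$ modes.

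Let $m_p:=\E|N(0,1)|^p$. Constants $C,c>0$ may change from line to line. They depend only on the numbers $\kappa$ and $a$ and the tuning sequences introduced below, and never on $n$, $v$, $T$ or $\Sigma$.

\section{The Model and Its Approximation Error}\label{sec model}

Let $v\ge2$ and $n_j\ge2$. The Kronecker product identifies $\mathbb{R}^{n\times n}$ isometrically with $H$, where $H_j=\mathbb{R}^{n_j\times n_j}$.

\begin{lemma}\label{lem R2}
If $\Sigma\succeq0$ is nonzero, then $\|\Sigma\|_\otimes=\ip{\Sigma}{u^*}$ for some $u^*\in\cU\cap\cK$. The matrix $K^*:=\|\Sigma\|_\otimes u^*$ attains the minimum in (\ref{R2}), and $R^2=\|\Sigma\|_\otimes^2/\|\Sigma\|^2$.
\end{lemma}

Accordingly we write $R^2(A):=\|A\|_\otimes^2/\|A\|^2$ for any nonzero $A\in H$. When $v=2$, $\|A\|_\otimes$ is the largest singular value of the rearranged matrix of Van Loan and Pitsianis (1993). When $v\ge3$ there is no such formula.

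Plugging in the sample covariance matrix $M_T$ does not work. Take $v=2$, $n_1=2$ and $N(0,I_n)$ data, so that $R^2=1$, and cut $M_T$ into four $n_2\times n_2$ blocks. For fixed $T\ge2$ and $n_2\to\infty$, the Gram matrix of these blocks, divided by $n_2^2$, converges in probability to $I_4/(T-1)$. Hence $R^2(M_T)\to1/4$.

Nor can one first estimate $\Sigma$ or $K^*$ by a better method. If $\Sigma=I_2\otimes\Sigma_2$, Gaussian data amount to $2T$ draws with an unrestricted $n_2\times n_2$ covariance matrix, and $n_2/T$ may be arbitrarily large.

\section{Estimation}\label{sec est}

\subsection{A Moment Inequality}

Let $g_j$ be independent standard Gaussian vectors in $H_j$, and let $g:=g_1\otimes\cdots\otimes g_v$. For $p\ge2$ define the norm
\[
\|A\|_{(p)}:=\big(m_p^{-v}\,\E|\ip{A}{g}|^p\big)^{1/p}.
\]
Note that $\|A\|_{(2)}=\|A\|$, and that $\|A\|_{(p)}^p$ is a polynomial in $A$ when $p$ is even.

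\begin{thm}\label{thm chaos}
Let $v\ge1$, $A\in H$ and $p\ge2$.
\begin{enumerate}[(i)]
\item We have $\|A\|_\otimes\le\|A\|_{(p)}\le\|A\|_\otimes+3\|A\|/\sqrt p$.
\item If $\|A\|_\otimes\ge a\|A\|$ for some $a>0$, then, with $C$ depending only on $a$,
\[
\|A\|_{(p)}\le\|A\|_\otimes+C\|A\|\frac{\log^2p}{p}.
\]
\end{enumerate}
\end{thm}

Part (ii) will control the bias of our estimator, and part (i) its variance. Neither can be improved much. For $v=2$ and $A=I_d/\sqrt d$, as $d\to\infty$ we have $\|A\|_\otimes\to0$ and $\|A\|_{(p)}\to m_p^{-1/p}\asymp p^{-1/2}$. For $d=2$, the gap $\|A\|_{(p)}-\|A\|_\otimes$ is of order $\log p/p$.

\subsection{The Estimator}

We observe $y_1,\ldots,y_T$. Fix integer sequences
\[
p\asymp T^{0.52}\ \ (p\text{ even}),\qquad L\asymp T^{0.09},\qquad B\asymp T^{0.36}.
\]
Set aside $4(p+1)LB\asymp T^{0.97}$ observations, and let $M$ be the unbiased sample covariance matrix of the other $T_0$. Pair the observations that were set aside, and replace each pair $(y,y')$ by $x=(y-y')/\sqrt2$. Divide these differences into blocks $0,1,\ldots,p$, each of size $2LB$.

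Block $0$, with members $x_1,\ldots,x_{2LB}$, supplies the step size
\[
\eta:=\frac12\bigg(\frac1{LB}\sum_{i=1}^{LB}(x_{2i-1}^\intercal x_{2i})^4\bigg)^{-1/2}.
\]
In each block $b\ge1$, let $S^{(0)}$ be the average of $xx^\intercal$ over the first half. Cut the second half into $L$ batches of size $B$, and run the recursion
\begin{equation}\label{recursion}
S^{(l)}=S^{(l-1)}-\frac{\eta}{B}\sum_{x\in\text{batch }l}\big[x^\intercal(S^{(l-1)}-M)x\big]\,xx^\intercal,\qquad l=1,\ldots,L.
\end{equation}
Call the result $S_b:=S^{(L)}$. Finally, with $\E_g$ denoting integration over $g$ alone, put
\[
\hat\Lambda:=m_p^{-v}\,\E_g\prod_{b=1}^p\ip{S_b}{g},\qquad
\hat N:=\frac2p\sum_{b=1}^{p/2}\ip{S_{2b-1}}{S_{2b}},\qquad
\hat R^2:=\min\bigg\{1,\frac{|\hat\Lambda|^{2/p}}{\hat N}\bigg\}.
\]
We set $\hat R^2=0$ if $\hat N\le0$ or if any step is undefined. By Wick's formula, $\hat\Lambda$ is the average of the contractions of $S_1,\ldots,S_p$ obtained by pairing these $p$ tensors separately in each mode. It can be computed in $n^{O(p\log p)}$ operations.

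The purpose of (\ref{recursion}) is as follows. Theorem \ref{thm chaos}(ii) asks for $p\gg\sqrt T$. With ordinary block covariances, however, the relative variance of $\hat\Lambda$ can be exponential in $p^2/T$. The trouble comes from the few directions in which $xx^\intercal$ has a large variance. These directions need not be estimable, but (\ref{recursion}), a least mean squares recursion (Widrow and Hoff, 1960), pulls every block towards $M$ along them. The noise in those directions becomes common to all blocks, and so acts as a small perturbation of $\Sigma$.

\section{The Rate of Convergence}\label{sec rate}

We impose a single condition on the data.

\begin{assumption}\label{ass moments}
The $y_t$ are i.i.d.\ with unknown mean $\mu$ and covariance matrix $\Sigma\ne0$, and
\[
\E|w^\intercal(y_t-\mu)|^8\le\kappa^8(w^\intercal\Sigma w)^4\qquad\text{for all }w\in\mathbb{R}^n .
\]
\end{assumption}

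Assumption \ref{ass moments} holds with $\kappa=2$ for every normal distribution. It also covers linear transformations of independent standardized variables with bounded eighth moments, and multivariate $t$ distributions with nine or more degrees of freedom. It does not restrict $\Sigma$, which may be singular or have strong factors. The estimator does not use $\kappa$.

\begin{thm}\label{thm rate}
Suppose Assumption \ref{ass moments} holds.
\begin{enumerate}[(i)]
\item If $R^2\ge a>0$, then for all $\lambda>0$, with $C$ depending only on $\kappa$ and $a$,
\[
\Prob\bigg(|\hat R^2-R^2|>\frac{\lambda}{\sqrt T}\bigg)\le\frac C\lambda+CT^{-1/100}.
\]
\item Whatever the value of $R^2$, with $C$ depending only on $\kappa$,
\[
\Prob\big(|\hat R^2-R^2|>CT^{-1/200}\big)\le CT^{-1/200}.
\]
\end{enumerate}
\end{thm}

Thus the number of observations needed to learn the approximation error to accuracy $\epsilon$ is of order $\epsilon^{-2}$, however large the array is. The estimator does not depend on $a$, and by part (ii) it also detects when $R^2$ is small. The next result shows that the rate is optimal for every factorization.

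\begin{thm}\label{thm lower}
For each $a\in(0,1)$ there is $c>0$ with the following property. For every factorization, every $T$ and every estimator $\tilde R^2$, some normal distribution with $R^2\ge a$ has $\Prob(|\tilde R^2-R^2|\ge c/\sqrt T)\ge1/4$.
\end{thm}

\section{Test Statistics}\label{sec test}

We now let $T\to\infty$ with $\kappa$ fixed. The factorization and the distribution of $y_t$ may change with $T$ in any way. For a normal limit we need the best approximation to be identified.

\begin{assumption}\label{ass ident}
For every $\epsilon>0$,
\[
\liminf_{T\to\infty}\ \inf_{u\in\cU:\ \|u-u^*\|\ge\epsilon}\frac{\ip{\Sigma}{u^*-u}}{\|\Sigma\|}>0 .
\]
\end{assumption}

For $v=2$ this asks for a gap between the two largest singular values of the rearranged matrix. Taking $u=-u^*$ shows that it implies $\liminf R^2>0$. It holds automatically when the model fits reasonably well.

\begin{lemma}\label{lem ident}
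If $\liminf R^2>4/5$, then Assumption \ref{ass ident} holds.
\end{lemma}

\begin{thm}\label{thm clt}
Suppose Assumptions \ref{ass moments} and \ref{ass ident} hold. Let $D:=2(K^*-R^2\Sigma)/\|\Sigma\|^2$ and $V:=\var\big((y_t-\mu)^\intercal D(y_t-\mu)\big)$. Then $V\le\kappa^4$ and
\[
\hat R^2-R^2=\frac1T\sum_{t=1}^T(y_t-\mu)^\intercal D(y_t-\mu)+o_p(T^{-1/2}).
\]
The summands have mean zero. If $\liminf V>0$, then $\sqrt{T/V}\,(\hat R^2-R^2)\xrightarrow{d}N(0,1)$.
\end{thm}

For a fixed distribution, the summand is the influence function of $R^2(M_T)$, which is the efficient one when the distribution is unrestricted. To first order, therefore, the large dimension costs nothing.

\subsection{Confidence Intervals}

We avoid estimating $V$ by the device of Ibragimov and M\"uller (2010). Split the sample into $q\ge2$ groups of size $\lfloor T/q\rfloor$ and compute $\hat R^2$ in each. Let $\bar R^2$ and $\hat s^2$ be the sample mean and variance of these $q$ values.

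\begin{corollary}\label{cor ci}
Suppose Assumptions \ref{ass moments} and \ref{ass ident} hold and $q$ is fixed. If $\liminf V>0$, then $\sqrt q\,(\bar R^2-R^2)/\hat s\xrightarrow{d}t_{q-1}$. With no condition on $V$, for any fixed $\delta>0$ the interval
\[
\bar R^2\pm\big(t_{q-1,1-\alpha/2}\,\hat s/\sqrt q+\delta/\sqrt T\big)
\]
has asymptotic coverage at least $1-\alpha$. The same statements hold for the difference $R_1^2-R_2^2$ between two factorizations that satisfy Assumption \ref{ass ident}, with $D_1-D_2$ in place of $D$.
\end{corollary}

This yields tests of hypotheses such as $R^2\le0.9$, and a test of equal fit for two factorizations in the manner of Vuong (1989). The term $\delta/\sqrt T$ covers degenerate cases, including an exactly correct model, where $D=0$.

\subsection{Choosing the Factorization}

Consider $N$ candidates, each consisting of a factorization of $n$ and an ordering of the variables, with values $R_1^2,\ldots,R_N^2$. Given $\alpha\in(0,1)$, let $q$ be the smallest odd integer above $8\log(2N/\alpha)$. Let $\check R_i^2$ be the median of the $q$ group estimates for candidate $i$.

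\begin{corollary}\label{cor select}
Suppose Assumption \ref{ass moments} holds, and let $a>0$. With probability at least $1-\alpha$,
\[
|\check R_i^2-R_i^2|\le C\sqrt{\frac{\log(2N/\alpha)}{T}}\qquad\text{for every $i$ with }\max(R_i^2,\check R_i^2)\ge a .
\]
\end{corollary}

One can therefore pick the most parsimonious candidate whose estimated fit reaches a given target, and its true fit will reach the target up to this error. An integer $n$ has at most $n^2$ ordered factorizations, so for a given ordering of the variables all of them can be compared at the rate $\sqrt{\log n/T}$.

\section{Concluding Remarks}\label{sec concl}

We have shown that the fit of the Kronecker product model can be measured at the parametric rate, and under an identification condition efficiently, with no restriction on the dimension or on the number of factors. Learning how far $\Sigma$ is from the model is thus much easier than learning its nearest point in the model.

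Three questions remain open. The first is whether the same rate can be attained in time polynomial in $n$ and $T$. Computing the injective norm is NP-hard for $v\ge3$ (Hillar and Lim, 2013), but this does not settle the case where $R^2$ is bounded away from zero. The second is whether the constant in Theorem \ref{thm rate}(i) can be made independent of $a$. The third is the extension to serially dependent observations.

\appendix
\section{Appendix}\label{app A}

For a tensor $A$ with $\|A\|=1$ we write
\[
F:=\|A\|_\otimes,\qquad \Delta(u):=F-\ip{A}{u}\quad(u\in\cU).
\]
We let $\grad(u)$ be the vector with components
\[
\grad_j(u):=A(u_1,\ldots,u_{j-1},\cdot,u_{j+1},\ldots,u_v)-\ip{A}{u}u_j,\qquad j=1,\ldots,v.
\]
The proofs use Lemmas \ref{lem grad} and \ref{lem net}, which are proved independently in Appendix \ref{app B}.

\subsection{Proof of Lemma \ref{lem R2}}

\begin{proof}
Let $U\in\cU$ have singular value decomposition $\sum_is_ia_ib_i^\intercal$. Since $\Sigma\succeq0$,
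\[
2\ip{\Sigma}{U}\le\sum_is_i(a_i^\intercal\Sigma a_i+b_i^\intercal\Sigma b_i)=\ip{\Sigma}{(UU^\intercal)^{1/2}}+\ip{\Sigma}{(U^\intercal U)^{1/2}}.
\]
Both square roots lie in $\cU\cap\cK$, so the maximum is attained there. Minimizing $\|\Sigma-ru\|^2$ over $r\ge0$ and $u\in\cU\cap\cK$ gives the rest.
\end{proof}

\subsection{Proof of Theorem \ref{thm chaos}}

Assume $\|A\|=1$. For $u\in\cU$, the conditional mean of $\ip{A}{g}$ given all the $\ip{g_j}{u_j}$ is $\ip{A}{u}\prod_j\ip{g_j}{u_j}$. Jensen's inequality gives $\|A\|_{(p)}\ge F$.

For the upper bounds we study
\[
\Phi(s):=s\log\|A\|_{(s)}=\log\E|\ip{A}{g}|^s-v\log m_s,\qquad\Phi(2)=0 .
\]
We represent $\Phi'(s)$ as the value of a randomly perturbed sequential choice of a product tensor. This is in the spirit of the control representation of Bou\'e and Dupuis (1998), which we do not use.

\subsubsection{A representation of $\Phi'$}

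Fix $s>2$. Let $\nu$ be the law with density proportional to $|\ip{A}{g}|^s$ relative to that of $(g_1,\ldots,g_v)$. Draw $(g_1^0,\ldots,g_v^0)$ from $\nu$. Independently, draw standard Gaussian vectors $\zeta_j\in H_j$, and scalars $\rho_j$ with density $|\rho|^s/m_s$ relative to $N(0,1)$. Let $\mathcal{F}_j$ be generated by $g^0$ and $(\zeta_i,\rho_i)_{i\le j}$.

For $j=1,\ldots,v$ in turn, let $u_j$ be the unit vector in the direction of
\[
A(w_1,\ldots,w_{j-1},\cdot,g^0_{j+1},\ldots,g^0_v),
\]
and put
\[
P_j:=I-u_ju_j^\intercal,\qquad\tau_j:=P_j\zeta_j/\rho_j,\qquad w_j:=u_j+\tau_j .
\]
Under $\nu$, the conditional density of $g_j$ given the other vectors is proportional to the $s$th absolute power of a linear form. Hence replacing $g_j^0$ by $\rho_jw_j=\rho_ju_j+P_j\zeta_j$ is a Gibbs sampling step, and it preserves $\nu$. In particular, each $u_j$ is almost surely well defined, and $(\rho_1w_1,\ldots,\rho_vw_v)$ has law $\nu$.

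Let $A_0:=A$ and $A_j:=A(w_1,\ldots,w_j)$. The choice of $u_v$ gives $A_v=\|A_{v-1}\|>0$. Differentiating $\Phi$, we obtain
\begin{equation}\label{derivative}
\Phi'(s)=\E_\nu\log|\ip{A}{g}|-\sum_{j}\E\log|\rho_j|=\E\log A_v\le\log\E A_v .
\end{equation}

The vector $u_j$ is $\mathcal{F}_{j-1}$-measurable. Given $\mathcal{F}_{j-1}$, $\tau_j$ has mean zero and covariance $P_j/(s-1)$, because $\E\rho_j^{-2}=m_{s-2}/m_s=1/(s-1)$. Let $P_j$ act on tensors in mode $j$, and put
\[
d_j:=\|P_jA_{j-1}\|^2,\qquad e_j:=A_j-A(u_1,\ldots,u_j),\qquad e_0:=0.
\]
Since $A_j=A_{j-1}(u_j)+A_{j-1}(\tau_j)$ and $e_j=e_{j-1}(u_j)+A_{j-1}(\tau_j)$,
\begin{align*}
\E\|A_j\|^2&=\E\|A_{j-1}\|^2-\E d_j+\frac{\E d_j}{s-1},\\
\E\|e_j\|^2&=\E\|e_{j-1}\|^2-\E\|P_je_{j-1}\|^2+\frac{\E d_j}{s-1}.
\end{align*}
Summing each identity over $j$ gives
\begin{equation}\label{energy}
\E\sum_jd_j\le\frac{s-1}{s-2},\qquad\E\,\mathcal{E}^2\le\frac1{s-2},\qquad\text{where }\ \mathcal{E}^2:=e_v^2+\sum_j\|P_je_{j-1}\|^2 .
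\end{equation}
Finally, with $u:=u_1\otimes\cdots\otimes u_v$,
\begin{equation}\label{Av}
A_v=F-\Delta(u)+e_v .
\end{equation}

\subsubsection{Proof of part (i)}

\begin{proof}
By (\ref{derivative})--(\ref{Av}), $\Phi'(s)\le\log\big(F+(s-2)^{-1/2}\big)$. Integrate over $(2,p]$, extend the integrand by $\log1$ on $[0,2]$, and apply Jensen's inequality on $[0,p]$:
\[
\|A\|_{(p)}=e^{\Phi(p)/p}\le\frac{2+(p-2)F+2\sqrt{p-2}}{p}\le F+\frac3{\sqrt p}.\qedhere
\]
\end{proof}

\subsubsection{Proof of part (ii)}

\begin{proof}
Let $s\ge4$. We shall show that
\begin{equation}\label{key}
\E e_v\le\E\Delta(u)+C\frac{\log s}{s}.
\end{equation}

\textit{Step 1: comparison with a martingale.} For a fixed $\phi\in\cU$ let $\psi_0:=\phi$ and $\psi_j:=\phi(u_1,\ldots,u_j)$, which is $\mathcal{F}_{j-1}$-measurable. The recursion for $e_j$ gives
\[
\ip{e_j}{\psi_j}=\ip{e_{j-1}}{\psi_{j-1}}-\ip{P_je_{j-1}}{P_j\psi_{j-1}}+\ip{A_{j-1}(\tau_j)}{\psi_j}.
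\]
Let $Y_\phi$ be the sum over $j$ of the last term. Summing and using $\psi_v=\ip{\phi}{u}$, we find
\[
e_v=Y_\phi+e_v(1-\ip{\phi}{u})-\sum_j\ip{P_je_{j-1}}{P_j\psi_{j-1}}.
\]
Now $\sum_j\|P_j\psi_{j-1}\|^2=1-\ip{\phi}{u}^2$ and $(1-\ip{\phi}{u})^2+1-\ip{\phi}{u}^2=\|u-\phi\|^2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{compare}
e_v\le Y_\phi+\mathcal{E}\,\|u-\phi\| .
\end{equation}

\textit{Step 2: the quadratic variation.} Write $Y_\phi=\sum_j\ip{r_j}{\zeta_j}/\rho_j$, where $r_j\in H_j$ is the contraction of $P_jA_{j-1}$ with $\psi_j$. The vector $r_j$ is $\mathcal{F}_{j-1}$-measurable and $\|r_j\|^2\le d_j$. Let $V_\phi:=\sum_j\|r_j\|^2/\rho_j^2$. Conditioning successively on $\mathcal{F}_{j-1}$ and $\rho_j$ shows that
\begin{equation}\label{expmart}
\E\exp(\theta Y_\phi-\theta^2V_\phi/2)=1\qquad\text{for all }\theta>0.
\end{equation}
We have $A_{j-1}=A(u_1,\ldots,u_{j-1})+e_{j-1}$ and $\|\psi_j-u_{j+1}\otimes\cdots\otimes u_v\|\le\|\phi-u\|$. Hence
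\[
\|r_j\|\le\|\grad_j(u)\|+\|u-\phi\|\,\|P_jA(u_1,\ldots,u_{j-1})\|+\|P_je_{j-1}\| .
\]
The sum $\sum_j\|P_jA(u_1,\ldots,u_{j-1})\|^2$ telescopes and is at most one. By Lemma \ref{lem grad},
\begin{equation}\label{qv}
V_\phi\le\frac6s\big(8\Delta(u)+\|u-\phi\|^2+\mathcal{E}^2\big)+\sum_jd_j\rho_j^{-2}1\{\rho_j^2<s/2\}.
\end{equation}
The last sum has expectation at most $C/s^2$. This follows from (\ref{energy}), the independence of $d_j$ and $\rho_j$, and Chebyshev's inequality:
\[
\E\big[\rho_j^{-2}1\{\rho_j^2<s/2\}\big]=\frac{\Prob(\chi^2_{s-1}<s/2)}{s-1}\le\frac{32}{s^2}.
\]

\textit{Step 3: a union bound.} Let $\cN$ be the union of the sets $\cN_l$ of Lemma \ref{lem net} over $l\le\lceil\log_4s\rceil$, and let $\hat\phi$ be a point of $\cN$ nearest to $u$. Then
\[
\log|\cN|\le C\log s,\qquad\|u-\hat\phi\|^2\le C(\Delta(u)+1/s).
\]
By (\ref{energy}) and (\ref{qv}), $\E V_{\hat\phi}\le C_1s^{-1}(\E\Delta(u)+1/s)$ for a constant $C_1$. Sum (\ref{expmart}) over $\cN$ and apply Jensen's inequality, with $\theta=s/C_1$:
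\[
\E Y_{\hat\phi}\le\frac{\log|\cN|}{\theta}+\frac\theta2\E V_{\hat\phi}\le\frac12\E\Delta(u)+C\frac{\log s}{s}.
\]
Young's inequality and (\ref{energy}) give $\E[\mathcal{E}\|u-\hat\phi\|]\le\frac12\E\Delta(u)+C/s$. Inserting both bounds into (\ref{compare}) proves (\ref{key}).

By (\ref{derivative}), (\ref{Av}), (\ref{key}) and $F\ge a$, we have $\Phi'(s)\le\log F+C\log s/s$ for $s\ge4$. Part (i) gives $\Phi(p)\le p\log F+C$ for $2\le p\le4$. Hence $\Phi(p)\le p\log F+C\log^2p$ for all $p\ge2$, which implies the claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm rate}}

The estimator is scale invariant, so we assume $\|\Sigma\|=1$. We may also assume that $T$ exceeds a large constant. After some preliminaries we prove three lemmas. The first two show that $\hat R^2$ is very close to $R^2(\Sigma')$ for a small perturbation $\Sigma'$ of $\Sigma$. The third compares $\Sigma'$ with $\Sigma$.

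\subsubsection{Preliminaries}

Let $x,x'$ be independent differences, $Z:=xx^\intercal$, $Z':=x'x'^\intercal$ and $G:=\E(Z\boxtimes Z)$. Then $\E Z=\Sigma$, and $x$ satisfies the moment bound of Assumption \ref{ass moments} with $\sqrt2\kappa$. Conditioning on $x'$ and then expanding $\Sigma$ in its eigenvectors gives
\begin{equation}\label{kernel}
\|\ip{Z}{Z'}\|_{L_4}=\|x^\intercal x'\|_{L_8}^2\le2\kappa^2\|x'^\intercal\Sigma x'\|_{L_4}\le4\kappa^4 .
\end{equation}
So $\|G\|^2=\E\ip{Z}{Z'}^2$ lies in $[1,C]$. By Chebyshev's inequality, $1/4\le\eta\|G\|\le1$ except with probability $C/(LB)$. \textit{From now on we condition on such a value of $\eta$}; in particular $c\le\eta\le1$. Put
\[
J:=I-\eta G,\qquad Q:=I-J^L,\qquad\xi:=Q(M-\Sigma),\qquad\Sigma':=\Sigma+\xi .
\]
We have $0\preceq J\preceq I$, and $0\preceq I-J^l\preceq Q\preceq LG$ for $0\le l\le L$. Also $\ip{Z}{GZ}=\E[\ip{Z}{Z'}^2\mid Z]$. Together with (\ref{kernel}), these facts give
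\begin{equation}\label{filter}
\|J^LGJ^L\|_{\op}\le\frac CL,\qquad\E\|Q^{1/2}Z\|^4\le CL^2,\qquad\max_{0\le l\le L}\|\ip{Z}{J^lZ'}\|_{L_4}\le CL .
\end{equation}
The first bound uses $t(1-\eta t)^{2L}\le1/(\eta L)$ for $0\le\eta t\le1$. The third uses
\[
|\ip{Z}{J^lZ'}|\le|\ip{Z}{Z'}|+\|Q^{1/2}Z\|\,\|Q^{1/2}Z'\|.
\]

The matrix $M$ is the average, over permutations of its $T_0$ observations, of a mean $\bar Z$ of $T_1:=\lfloor T_0/2\rfloor$ independent copies of $Z$. By Jensen's inequality, the expectation of any convex function of $M$ is at most that of the same function of $\bar Z$. In particular, for fixed $U\in H$,
\begin{equation}\label{xi}
\E\ip{M-\Sigma}{U}^2\le\frac{\ip{U}{GU}}{T_1},\qquad\E\ip{\xi}{U}^2\le\frac{C\|U\|^2}{T},\qquad\E\|\xi\|^2\le\frac{CL}{T}.
\end{equation}

\subsubsection{Lemma \ref{lem blocks}}

\begin{lemma}\label{lem blocks}
Given $M$, the matrices $S_1,\ldots,S_p$ are i.i.d.\ with mean $\Sigma'$. Their conditional covariance operator $\Gamma$ satisfies
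\[
\E\|\Gamma\|_{\op}\le CT^{-0.54},\qquad\E\|\Gamma\|\le CT^{-0.45}.
\]
\end{lemma}

\begin{proof}
Work in one block. Let $U_l:=S^{(l)}-M$, and let $\hat G_l$ be the average of $Z\boxtimes Z$ over batch $l$. Then (\ref{recursion}) reads $U_l=JU_{l-1}-\eta\varepsilon_l$ with $\varepsilon_l:=(\hat G_l-G)U_{l-1}$. Hence
\begin{equation}\label{unroll}
U_l=J^lU_0-\eta\sum_{i=1}^lJ^{l-i}\varepsilon_i .
\end{equation}
Given $M$ and $U_0$, the $\varepsilon_i$ are martingale differences. So $\E[S^{(L)}\mid M]=M+J^L(\Sigma-M)=\Sigma'$.

Let $Z,Z'$ be independent of the sample. Put $h_l(z):=\E[\ip{z}{U_l}^2\mid M]$ for $z\in H$, and let $\beta_l:=\|h_l(Z)\|_{L_2}$, the norm being over both $Z$ and $M$. Then
\[
\E[\varepsilon_i\boxtimes\varepsilon_i\mid M]\preceq B^{-1}\Omega_{i-1},\qquad\Omega_l:=\E[h_l(Z)\,Z\boxtimes Z\mid M].
\]
We have $\|\Omega_l\|^2=\E[h_l(Z)h_l(Z')\ip{Z}{Z'}^2\mid M]$. By the Cauchy--Schwarz inequality and (\ref{kernel}), $\E\|\Omega_l\|\le C\beta_l$.

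Next, (\ref{unroll}) gives
\[
h_l(z)\le\E[\ip{z}{J^lU_0}^2\mid M]+\frac1B\sum_{i=1}^l\E[\ip{z}{J^{l-i}Z'}^2h_{i-1}(Z')\mid M].
\]
Put $z=Z$, take $L_2$ norms, and apply the Cauchy--Schwarz inequality in $Z'$. By (\ref{filter}),
\[
\beta_l\le\|\ip{Z}{J^lU_0}\|_{L_4}^2+\frac{CL^3}{B}\max_{i<l}\beta_i ,
\]
where the last term is absent for $l=0$. Write $U_0=(S^{(0)}-\Sigma)-(M-\Sigma)$. The fourth moment of a mean of $m$ centred i.i.d.\ variables is at most $3/m^2$ times that of one of them. Apply this given $Z$, with $m=LB$ and $m=T_1$. By (\ref{filter}), the first term above is at most $CL^2/(LB)$. Since $L^3/B\to0$, induction gives $\beta_l\le CL/B$ for all $l\le L$.

By (\ref{unroll}), $\Gamma=\Gamma_1+\Gamma_2$, where
\[
0\preceq\Gamma_1\preceq\frac{J^LGJ^L}{LB},\qquad\E\|\Gamma_2\|\le\frac1B\sum_{i=1}^L\E\|\Omega_{i-1}\|\le\frac{CL^2}{B^2}.
\]
Thus $\|\Gamma_1\|_{\op}\le C/(L^2B)$ and $\|\Gamma_1\|\le C/(LB)$. Inserting the orders of $L$ and $B$ completes the proof.
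\end{proof}

\subsubsection{Lemma \ref{lem reduce}}

\begin{lemma}\label{lem reduce}
If $R^2\ge a$, then $|\hat R^2-R^2(\Sigma')|\le CT^{-0.51}$ except with probability $CT^{-1/100}$. In all cases, $|\hat R^2-R^2(\Sigma')|\le CT^{-1/200}$ except with probability $CT^{-1/200}$, where $C$ depends only on $\kappa$.
\end{lemma}

\begin{proof}
Let $\gamma:=\|\Gamma\|_{\op}+3\|\Gamma\|/\sqrt p$. By Lemma \ref{lem blocks}, (\ref{xi}) and Markov's inequality,
\[
\gamma\le T^{-0.53}\quad\text{and}\quad\|\xi\|\le T^{-0.4}
\]
except with probability $CT^{-1/100}$. Condition on such an $M$.

The variable $\hat N$ has mean $\|\Sigma'\|^2$ and variance $\frac2p(2\ip{\Sigma'}{\Gamma\Sigma'}+\|\Gamma\|^2)\le CT^{-1.05}$. So $|\hat N-\|\Sigma'\|^2|\le T^{-0.51}$ except with probability $CT^{-0.03}$.

Let $\sigma:=\|\Sigma'\|_{(p)}$. The $S_b$ are independent and $p$ is even, so $\E\hat\Lambda=\sigma^p$. With $g'$ an independent copy of $g$, Minkowski's inequality gives
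\[
\E\hat\Lambda^2=m_p^{-2v}\,\E_{g,g'}\big(\ip{\Sigma'}{g}\ip{\Sigma'}{g'}+\ip{g}{\Gamma g'}\big)^p\le\big(\sigma^2+\|\Gamma\|_{(p)}\big)^p .
\]
Here $\Gamma$ is viewed as a tensor with $2v$ modes. Its injective norm is at most $\|\Gamma\|_{\op}$, so Theorem \ref{thm chaos}(i) gives $\|\Gamma\|_{(p)}\le\gamma$. Note that $p\gamma\le CT^{-1/100}$.

Suppose $\sigma^2\ge T^{-1/200}$. Then
\[
\var(\hat\Lambda/\sigma^p)\le e^{p\gamma/\sigma^2}-1\le CT^{-1/100}/\sigma^2.
\]
Except with probability $CT^{-1/100}/\sigma^2$, we have $\hat\Lambda/\sigma^p\in[1/2,3/2]$, and hence $\big||\hat\Lambda|^{2/p}-\sigma^2\big|\le C/p$. Suppose instead that $\sigma^2<T^{-1/200}$. Then Markov's inequality gives $|\hat\Lambda|^{2/p}\le2(\sigma^2+\gamma)$ except with probability $2^{-p}$.

It remains to compare $\sigma$ with $\|\Sigma'\|_\otimes$. They differ by at most $C/\sqrt p$ by Theorem \ref{thm chaos}(i), which proves the second claim. If $R^2\ge a$, then $\sigma\ge\|\Sigma'\|_\otimes\ge\sqrt a/2$. By Theorem \ref{thm chaos}(ii) they then differ by at most $C\log^2p/p\le CT^{-0.51}$, which proves the first.
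\end{proof}

\subsubsection{Lemma \ref{lem chain}}

Let $\Delta$ refer to $A=\Sigma$, and let $\hat u$ maximize $\ip{\Sigma'}{u}$ over $\cU$. Define
\begin{equation}\label{remainder}
\mathcal{R}:=\|\Sigma'\|_\otimes-\|\Sigma\|_\otimes-\ip{\xi}{u^*}=\ip{\xi}{\hat u-u^*}-\Delta(\hat u)\ge0 .
\end{equation}

\begin{lemma}\label{lem chain}
Suppose $R^2\ge a$. For each integer $k\ge0$ there is a random variable $W_k\ge0$ such that $\mathcal{R}\le W_k$ whenever $\|\hat u-u^*\|\le2^{1-k}$, and
\[
\E W_k\le C2^{-k/2}T^{-1/2}+CL/T.
\]
\end{lemma}

\begin{proof}
Let $\mathcal{D}\subset H$ be a finite set of tensors of norm at most $r$. Replace $M$ by $\bar Z$, symmetrize, and use the sub-Gaussian maximal inequality for Rademacher sums. This gives
\[
\E\max_{d\in\mathcal{D}}|\ip{\xi}{d}|\le Cr\sqrt{\frac{\log(2|\mathcal{D}|)}{T}}\bigg(\E\Big\|\frac1{T_1}\sum_{i=1}^{T_1}QZ_i\boxtimes QZ_i\Big\|_{\op}\bigg)^{1/2}.
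\]
The last expectation is at most $\|G\|_{\op}+(\E\|QZ\|^4/T_1)^{1/2}\le C$, by (\ref{filter}) and $L^2\le CT$.

Suppose $\|\hat u-u^*\|\le2^{1-k}$. Take the sets $\cN_l$ of Lemma \ref{lem net}. Put $\pi_k:=u^*$, and for $l>k$ let $\pi_l$ be a point of $\cN_l$ nearest to $\hat u$. Let $l^*$ be the largest $l>k$ with $\Delta(\hat u)\le4^{-l}$. If there is none, set $l^*=k$. If $\Delta(\hat u)=0$, set $l^*=\infty$ and $\pi_\infty=\hat u$.

For $k\le l\le l^*$ we have $\|\hat u-\pi_l\|\le C2^{-l}$. For finite $l^*$ we also have $\Delta(\hat u)>4^{-l^*-1}$. Therefore
\[
\ip{\xi}{\hat u-\pi_{l^*}}-\Delta(\hat u)\le C2^{-l^*}\|\xi\|-4^{-l^*-1}\le C\|\xi\|^2 .
\]
Let $\mathcal{D}_l$ be the set of differences of two points of $\{u^*\}\cup\cN_{l-1}\cup\cN_l$ that have norm at most $C2^{-l}$, with $C$ large enough that $\pi_l-\pi_{l-1}\in\mathcal{D}_l$ for $k<l\le l^*$. Telescoping gives
\[
\mathcal{R}\le W_k:=\sum_{l>k}\max_{d\in\mathcal{D}_l}|\ip{\xi}{d}|+C\|\xi\|^2 .
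\]
Since $\log(2|\mathcal{D}_l|)\le Cl$, the maximal inequality and (\ref{xi}) give the bound on $\E W_k$.
\end{proof}

\subsubsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{thm rate}]
We have $\|\Sigma'\|^2=1+2\ip{\xi}{\Sigma}+\|\xi\|^2$. On the event $\|\xi\|\le T^{-0.4}$, this and (\ref{remainder}) give
\begin{equation}\label{taylor}
|R^2(\Sigma')-R^2-\ip{\xi}{D}|\le C(\mathcal{R}+\|\xi\|^2),\qquad D=2(K^*-R^2\Sigma),
\end{equation}
where $\|D\|^2=4R^2(1-R^2)\le1$. The condition $\|\hat u-u^*\|\le2$ always holds. So if $R^2\ge a$, Lemma \ref{lem chain} with $k=0$ and (\ref{xi}) give
\[
\E\big(|\ip{\xi}{D}|+\mathcal{R}+\|\xi\|^2\big)\le C/\sqrt T.
\]
Part (i) follows from Markov's inequality and Lemma \ref{lem reduce}. Part (ii) follows from Lemma \ref{lem reduce} and $|R^2(\Sigma')-R^2|\le C\|\xi\|$.
\end{proof}

\subsection{Proof of Theorem \ref{thm lower}}

\begin{proof}
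Let $f$ and $f'$ be the Kronecker products of the first, respectively the second, standard basis vectors of the $\mathbb{R}^{n_j}$. For $0<\theta\le1$ put $\Sigma_\theta:=ff^\intercal+\theta f'f'^\intercal$. Applying the Cauchy--Schwarz inequality in the first two modes shows that $\|\Sigma_\theta\|_\otimes=1$. Hence $R^2(\Sigma_\theta)=1/(1+\theta^2)$.

Choose $\theta_0\in(0,1/2]$ with $1/(1+4\theta_0^2)\ge a$, and let $\theta_1:=\theta_0(1+T^{-1/2})$. Both values of $R^2$ are at least $a$, and they differ by at least $\theta_0^2/(2\sqrt T)$. The Kullback--Leibler divergence between the two centred normal samples is $\frac T2\{T^{-1/2}-\log(1+T^{-1/2})\}\le1/4$. By Pinsker's inequality their total variation distance is below $1/2$. So any estimator errs by at least $\theta_0^2/(4\sqrt T)$, with probability at least $1/4$, under one of them.
\end{proof}

\subsection{Proof of Lemma \ref{lem ident}}

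\begin{proof}
Use the decomposition (\ref{decomp}) around $u^*$. By Lemma \ref{lem grad}, $\grad(u^*)=0$. Hence $\Sigma/\|\Sigma\|_\otimes=u^*+h$, where $h$ lies in the sum of the $H_S$ with $|S|\ge2$, and $\|h\|^2=1/R^2-1$.

Take $u\in\cU$ and let $r:=\ip{u}{u^*}$. Consider independent trials with failure probabilities $\ip{u_j}{u_j^*}^2$. The squared norm of the component of $u$ in $H_S$ is the probability that the set of successes is $S$. Conditioning on the first success shows that the probability of at least two successes is at most $(1-r^2)^2$. Therefore
\[
\frac{\ip{\Sigma}{u^*-u}}{\|\Sigma\|_\otimes}\ge1-r-\|h\|(1-r^2)\ge(1-2\|h\|)(1-r)=\frac{1-2\|h\|}{2}\,\|u-u^*\|^2 .
\]
If $\liminf R^2>4/5$, then $\limsup\|h\|<1/2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm clt}}

\begin{proof}
We keep the conventions of the proof of Theorem \ref{thm rate}; all bounds are uniform in the admissible values of $\eta$. By (\ref{remainder}), $\Delta(\hat u)\le2\|\xi\|=o_p(1)$. Assumption \ref{ass ident} then gives $\|\hat u-u^*\|=o_p(1)$. Applying Lemma \ref{lem chain} for each fixed $k$, and letting $k\to\infty$, shows that $\mathcal{R}=o_p(T^{-1/2})$. By Lemma \ref{lem reduce} and (\ref{taylor}),
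\[
\hat R^2-R^2=\ip{M-\Sigma}{D}-\ip{M-\Sigma}{J^LD}+o_p(T^{-1/2}).
\]
By (\ref{filter}) and (\ref{xi}), the second term has second moment at most $C/(LT)$.

Let $\dot y_t:=y_t-\mu$. Since $\ip{\Sigma}{D}=0$,
\[
\ip{M-\Sigma}{D}=\frac1{T_0}\sum_t\dot y_t^\intercal D\dot y_t-\frac1{T_0(T_0-1)}\sum_{t\ne t'}\dot y_t^\intercal D\dot y_{t'},
\]
where the sums run over the observations used in $M$. The last term has second moment at most $C/T^2$. Writing $D=\sum_i\lambda_if_if_i^\intercal$ with orthonormal $f_i$, we have
\[
\|\dot y_t^\intercal D\dot y_t\|_{L_4}\le\kappa^2\sum_i|\lambda_i|f_i^\intercal\Sigma f_i\le\kappa^2\|D\|\,\|\Sigma\|\le\kappa^2 .
\]
So $V\le\kappa^4$. Because $T_0/T\to1$, the first term differs from the mean over all $T$ observations by $o_p(T^{-1/2})$. The fourth moment bound also verifies Lyapounov's condition when $\liminf V>0$.
\end{proof}

\subsection{Proofs of Corollaries \ref{cor ci} and \ref{cor select}}

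\begin{proof}[Proof of Corollary \ref{cor ci}]
The group estimates are independent. If $\liminf V>0$, Theorem \ref{thm clt} shows that, once standardized, they converge jointly to independent standard normals. This gives the $t$ limit. In general, pass to a subsequence along which $V$ converges. If the limit is positive, the $t$ limit applies. If it is zero, then $\bar R^2-R^2=o_p(T^{-1/2})$ and the coverage tends to one. For a difference, subtract the two expansions of Theorem \ref{thm clt}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor select}]
We may assume that $T/q$ exceeds a large constant, since otherwise the bound is trivial. If $R_i^2\ge a/2$, then by Theorem \ref{thm rate}(i) each group estimate is within $C\sqrt{q/T}$ of $R_i^2$ with probability at least $3/4$. If $R_i^2<a/2$, then by Theorem \ref{thm rate}(ii) each is below $a$ with probability at least $3/4$. By Hoeffding's inequality, the median lacks the corresponding property with probability at most $e^{-q/8}\le\alpha/N$. Take a union bound over $i$.
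\end{proof}

\section{Auxiliary Lemmas}\label{app B}

Throughout, $\|A\|=1$. Given $\phi=\phi_1\otimes\cdots\otimes\phi_v\in\cU$, splitting each $H_j$ into $\mathbb{R}\phi_j$ and $\phi_j^\perp$ gives the orthogonal decomposition
\begin{equation}\label{decomp}
H=\bigoplus_{S\subseteq\{1,\ldots,v\}}H_S,\qquad H_S\cong\bigotimes_{j\in S}\phi_j^\perp .
\end{equation}
We write $A_S$ for the component of $A$ in $H_S$. For $x=(x_1,\ldots,x_v)$ with $x_j\perp\phi_j$, put
\[
\|x\|^2:=\sum_j\|x_j\|^2,\qquad\Theta(x):=\bigotimes_j(\phi_j+x_j).
\]
The component of $\Theta(x)$ in $H_S$ is $\bigotimes_{j\in S}x_j$, and $\|\Theta(x)\|^2=\prod_j(1+\|x_j\|^2)\le e^{\|x\|^2}$.

The derivative of $\Theta$ at $x$ has operator norm at most $(1+\|x\|)\|\Theta(x)\|$. To see this, split the $j$th component of a direction into a multiple of $\phi_j+x_j$ and a part orthogonal to it, and note that the latter parts contribute mutually orthogonal terms. Thus $\Theta$ is bounded and Lipschitz on bounded sets, with constants independent of $v$.

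\begin{lemma}\label{lem grad}
For every $u\in\cU$, $\|\grad(u)\|^2\le8\Delta(u)$.
\end{lemma}

\begin{proof}
Take $\phi=u$. Then $\grad_j(u)=A_{\{j\}}$, so $\|\grad(u)\|\le1$. For $\|x\|\le1$, the components of $\Theta(x)$ with $|S|\ge2$ have total squared norm at most $e^{\|x\|^2}-1-\|x\|^2\le\|x\|^4$. Hence
\[
\ip{A}{u}+\ip{\grad(u)}{x}-\|x\|^2\le\ip{A}{\Theta(x)}\le F\|\Theta(x)\|\le F+\|x\|^2 .
\]
Set $x=\grad(u)/4$.
\end{proof}

The next lemma says that the near-maximizers have the covering numbers of a set of bounded dimension.

\begin{lemma}\label{lem net}
Suppose $F\ge a$. For each integer $l\ge0$ there is a set $\cN_l\subset\cU$ with $\log|\cN_l|\le C(l+1)$ such that every $u\in\cU$ with $\Delta(u)\le4^{-l}$ is within $C2^{-l}$ of $\cN_l$. The constant depends only on $a$.
\end{lemma}

\begin{proof}
Let $\epsilon:=2^{-l}$ and $\mathcal{S}:=\{u\in\cU:\Delta(u)\le\epsilon^2\}$. Since $\cU$ has diameter $2$, we may assume that $\epsilon$ is below any constant depending on $a$. In particular, $\ip{A}{u}\ge a/2$ on $\mathcal{S}$.

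\textit{Step 1: reduction to one chart.} Let $\delta:=a^2/8$. If $m$ points of $\mathcal{S}$ have pairwise inner products below $\delta$, their sum has squared norm between $(ma/2)^2$ and $m+m^2\delta$. So $m\le8/a^2$. By taking a maximal such family, we see that it suffices to cover $\mathcal{S}_\phi:=\{u\in\mathcal{S}:\ip{u}{\phi}\ge\delta\}$ for one $\phi\in\cU$.

Each $u\in\mathcal{S}_\phi$ can be written with $u_j=c_j(\phi_j+x_j)$, where $x_j\perp\phi_j$ and $c_j=(1+\|x_j\|^2)^{-1/2}$. As $\prod_jc_j\ge\delta$, we have $\|x\|\le1/\delta$. The point $u=\Theta(x)/\|\Theta(x)\|$ is a Lipschitz function of $x$, so it suffices to cover the set $\mathcal{X}$ of these $x$.

Put $h(x):=\ip{A}{\Theta(x)}$, which lies in $[a/2,1/\delta]$ on $\mathcal{X}$, and put $z_j:=c_j^2x_j$. Projecting $\grad_j(u)$ on $\phi_j^\perp$ and multiplying by $c_j/\ip{A}{u}$ gives $\nabla_jh(x)/h(x)-z_j$. By Lemma \ref{lem grad},
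\begin{equation}\label{critical}
\bigg\|z-\frac{\nabla h(x)}{h(x)}\bigg\|\le C\epsilon\qquad(x\in\mathcal{X}).
\end{equation}

\textit{Step 2: the gradient is nearly finite dimensional.} Define linear maps $\mathcal{B}_j:H\to\phi_j^\perp$ by
\[
\mathcal{B}_jY:=\sum_{S\ni j}2^{1-|S|}A_S(Y_{S\setminus\{j\}}),
\]
where the contraction is over the modes in $S\setminus\{j\}$. Let $\mathcal{B}:=(\mathcal{B}_1,\ldots,\mathcal{B}_v)$. Then $\nabla h(x)=\mathcal{B}\,\Theta(2x)$, and the Frobenius norm satisfies
\[
\|\mathcal{B}\|^2=\sum_j\|\mathcal{B}_j\|^2=\sum_S|S|\,4^{1-|S|}\|A_S\|^2\le1 .
\]
In particular, $\|\nabla h(x)\|\le C$ on $\mathcal{X}$. Let $\Pi$ project on the $k$ leading left singular vectors of $\mathcal{B}$, or on its range if the rank is smaller. Then $\|(I-\Pi)\mathcal{B}\|_{\op}\le k^{-1/2}$.

Let $\mathcal{J}$ be the set of $j$ such that $\|x_j\|>1/2$ for some $x\in\mathcal{X}$. For such $j$ and $x$ we have $\|z_j\|\ge\delta^2/2$. By (\ref{critical}), $\|\nabla_jh(x)\|\ge c$, and hence $\|\mathcal{B}_j\|\ge c$. It follows that $|\mathcal{J}|\le C$.

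\textit{Step 3: an embedding.} Put
\[
\Xi(x):=\big(h(x),\ \Pi\nabla h(x),\ (\|x_j\|^2)_{j\in\mathcal{J}}\big).
\]
Let $x,x'\in\mathcal{X}$. By (\ref{critical}) and Step 2, with $C$ independent of $k$,
\[
\|z-z'\|\le C\big(\epsilon+\|\Xi(x)-\Xi(x')\|+k^{-1/2}\|x-x'\|\big).
\]
On the other hand,
\[
x_j-x_j'=(1+\|x_j\|^2)(z_j-z_j')+(\|x_j\|^2-\|x_j'\|^2)z_j',\qquad\|z_j'\|\le1/2.
\]
For $j\notin\mathcal{J}$ the last term has norm at most $\|x_j-x_j'\|/2$, and for $j\in\mathcal{J}$ it is controlled by $\Xi$. Hence
\[
\|x-x'\|\le C\|z-z'\|+\tfrac12\|x-x'\|+\|\Xi(x)-\Xi(x')\| .
\]
Choosing $k$ large in terms of $a$ gives
\[
\|x-x'\|\le C\big(\epsilon+\|\Xi(x)-\Xi(x')\|\big).
\]
The set $\Xi(\mathcal{X})$ lies in a ball of radius $C$ in a space of dimension at most $1+k+|\mathcal{J}|\le C$. Partition this ball into $(C/\epsilon)^C$ cells of diameter $\epsilon$, and pick one point of $\mathcal{X}$ from each nonempty preimage.
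\end{proof}

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt}\small
\item Aston, J. A. D., D. Pigoli and S. Tavakoli (2017): Tests for separability in nonparametric covariance operators of random surfaces. \textit{Annals of Statistics} 45.
\item Bagchi, P. and H. Dette (2020): A test for separability in covariance operators of random surfaces. \textit{Annals of Statistics} 48.
\item Bao, Z., J. Helsen and T. Nguyen (2026): Fully tolerant product state testing and closest product state learning. arXiv:2610.01979.
\item Barvinok, A. (2002): Estimating $L^\infty$ norms by $L^{2k}$ norms for functions on orbits. \textit{Foundations of Computational Mathematics} 2.
\item Bou\'e, M. and P. Dupuis (1998): A variational representation for certain functionals of Brownian motion. \textit{Annals of Probability} 26.
\item Dartois, S. and B. McKenna (2026): A moment-based approach to the injective norm of random tensors. arXiv:2603.01342.
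\item Dette, H., G. Dierickx and T. Kutta (2022): Quantifying deviations from separability in space-time functional processes. \textit{Bernoulli} 28.
\item Franks, C., R. Oliveira, A. Ramachandran and M. Walter (2021): Near optimal sample complexity for matrix and tensor normal models via geodesic convexity. arXiv:2110.07583.
\item Hafner, C. M., O. B. Linton and H. Tang (2020): Estimation of a multiplicative correlation structure in the large dimensional case. \textit{Journal of Econometrics} 217.
\item Harrow, A. W. and A. Montanaro (2013): Testing product states, quantum Merlin-Arthur games and tensor optimization. \textit{Journal of the ACM} 60.
\item He, H. and G. Cheng (2026): Tensor-normal maximum likelihood estimation at the operator-norm sample threshold. arXiv:2608.10488.
\item Hillar, C. J. and L.-H. Lim (2013): Most tensor problems are NP-hard. \textit{Journal of the ACM} 60.
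\item Ibragimov, R. and U. K. M\"uller (2010): $t$-statistic based correlation and heterogeneity robust inference. \textit{Journal of Business and Economic Statistics} 28.
\item Koltchinskii, V. (2022): Estimation of smooth functionals of covariance operators: jackknife bias reduction and bounds in terms of effective rank. arXiv:2205.10280.
\item Kong, W. and G. Valiant (2017): Spectrum estimation from samples. \textit{Annals of Statistics} 45.
\item Lata{\l}a, R. (2006): Estimates of moments and tails of Gaussian chaoses. \textit{Annals of Probability} 34.
\item Lepski, O., A. Nemirovski and V. Spokoiny (1999): On estimation of the $L_r$ norm of a regression function. \textit{Probability Theory and Related Fields} 113.
\item Linton, O. B. and H. Tang (2019): Estimation of the Kronecker covariance model by quadratic form. arXiv preprint.
\item Masak, T., M. Mayrhofer and U. Radoji\v{c}i\'c (2026): Testing covariance separability in high dimensions. arXiv:2607.08388.
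\item Sung, B. and P. D. Hoff (2025): Testing separability of high-dimensional covariance matrices. arXiv:2506.17463.
\item Van Loan, C. F. and N. Pitsianis (1993): Approximation with Kronecker products. In \textit{Linear Algebra for Large Scale and Real-Time Applications}. Kluwer.
\item Vuong, Q. H. (1989): Likelihood ratio tests for model selection and non-nested hypotheses. \textit{Econometrica} 57.
\item Widrow, B. and M. E. Hoff (1960): Adaptive switching circuits. \textit{IRE WESCON Convention Record}, part 4.
\end{list}

\end{document}
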